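\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[page]{appendix}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\qed}{\hfill$\Box$\par\medbreak}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\BBE}{{\mathbb E}}
\newcommand{\dB}{d_{\rm B}}
\newcommand{\EA}{{\rm EA}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\title{Entanglement Increases the Reliability Function\\
of the Binary Symmetric Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shared entanglement changes neither the capacity of a classical
channel nor its error exponent above the critical rate. We consider
whether it can improve the exponent of the binary symmetric channel
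at lower rates, and we show that it can. For every crossover
probability $p$ with $(2-\sqrt2)/4\leq p<1/2$, we construct
entanglement-assisted codes whose exponent exceeds the classical
zero-rate exponent of Shannon, Gallager and Berlekamp by an explicit
amount. The assisted reliability function is therefore strictly
larger than the classical one on an interval of positive rates.
A strict gain also holds for every fixed number $M\geq3$ of messages.
The bounds are nonasymptotic, with explicit constants. The codes
apply one of four phase rotations to a state whose Schmidt
coefficients are Curie--Weiss weights, and the proof rests on a
fidelity bound obtained from a Gaussian mixture with complex
coefficients. A Plotkin-type converse shows that any such gain
requires an entanglement spread linear in the blocklength.
We also extend the construction to a class of binary-input
symmetric channels.
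\end{abstract}

\section{Introduction}

\subsection{Channels and assisted codes}

The {\em binary symmetric channel} (BSC) with crossover probability
$p\in(0,1/2)$ maps an input $x\in\{0,1\}^n$ to $y=x\oplus\nu$,
where the bits of $\nu$ are independent Bernoulli$(p)$ variables.
We denote its transition probabilities by $W^n(y|x)$, and we set
$$t:=1-2p,\qquad Z:=2\sqrt{p(1-p)}=\sqrt{1-t^2},\qquad \dB:=-\log Z.$$
Thus $\dB$ is the Bhattacharyya distance between the two inputs.
All logarithms are natural.

An {\em entanglement-assisted code} with blocklength $n$ and $M$
messages is specified by
$(i)$~a finite-dimensional bipartite state $\ket\psi$, shared in
advance by the sender and the receiver;
$(ii)$~for each message $m$, a measurement $\{A^m_x\}$ on the
sender's system, whose outcome $x\in\{0,1\}^n$ is transmitted;
and $(iii)$~for each output $y$, a measurement $\{D^y_m\}$ on the
receiver's system, whose outcome is the decoded message.
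The channel itself carries only classical bits.

When the sender obtains the outcome $x$, the receiver holds the
unnormalized state
$\rho^m_x:=\tr_A[(A^m_x\otimes I)\ket\psi\bra\psi]$. For every $m$,
\begin{equation}
\sum_x\rho^m_x=\rho,
\label{eq:ns}
\end{equation}
where $\rho$ is the receiver's reduced state. The error
probabilities of the code are
$$P_e(m):=1-\sum_{x,y}W^n(y|x)\tr(D^y_m\rho^m_x),
\qquad P_e:=\frac1M\sum_{m=1}^MP_e(m).$$
Classical codes are the special case of one-dimensional systems.
Shared randomness does not lower their best average error
probability.

Let $\epsilon^*_\EA(n,M)$ and $\epsilon^*(n,M)$ be the infima of
$P_e$ over assisted and classical codes, respectively. The two
{\em reliability functions} are
\begin{align*}
E_\EA(R)&:=\liminf_{n\to\infty}
 -\frac1n\log\epsilon^*_\EA(n,\lceil e^{nR}\rceil),\\
E(R)&:=\limsup_{n\to\infty}
 -\frac1n\log\epsilon^*(n,\lceil e^{nR}\rceil).
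\end{align*}
Using the lower limit in the first definition and the upper limit
in the second only makes a separation harder to prove. Both
functions are nonincreasing, and we write $E_\EA(0^+)$ and $E(0^+)$
for their limits as $R\downarrow0$.

\subsection{Reliability with and without assistance}

Bennett, Shor, Smolin and Thapliyal~\cite{BSST} showed that
entanglement leaves the capacity of a classical channel unchanged.
Matthews~\cite{matthews} later identified the meta-converse
of~\cite{PPV} with the exact performance of codes assisted by
non-signalling correlations, a class that contains all
entanglement-assisted codes. Their exponent is the sphere packing
exponent $E_{\rm sp}(R)$~\cite{polyanskiy,OTB}. Classical codes
already attain $E_{\rm sp}(R)$ above the critical
rate~\cite{gallager}, so entanglement gives no gain in the
exponent there.

At low rates the classical and non-signalling exponents differ.
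Shannon, Gallager and Berlekamp~\cite{SGB} determined $E(0^+)$ for
every discrete memoryless channel with zero-error capacity equal
to zero. For the BSC their result is $E(0^+)=\dB/2$, which reflects
Plotkin's bound: in a large binary code, some two codewords differ
in at most about half of their positions. Non-signalling assistance
doubles this value, to $E_{\rm sp}(0^+)=\dB$;
see~\cite{umlaut,SHT}. Hence
\begin{equation}
\frac{\dB}{2}=E(0^+)\leq E_\EA(0^+)\leq\dB.
\label{eq:known}
\end{equation}

Entanglement is known to help on certain specially designed
classical channels. Cubitt, Leung, Matthews and Winter~\cite{CLMW}
showed that it can increase the number of messages sent with zero
error, and Prevedel et al.~\cite{prevedel} that it can lower the
error probability of a single transmission. Leung, Man\v{c}inska,
Matthews, Ozols and Roy~\cite{LMMOR} found channels whose zero-error
capacity it increases, and for these channels it also improves the
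reliability function at some rates. Those examples depend on the
pattern of zeros in the transition matrix. They give no information
about the BSC, or about a finite zero-rate exponent.

\subsection{The problem}

The entanglement-assisted exponent below the critical rate is not
known. Oufkir, Tomamichel and Berta~\cite{OTB} raise the problem of
understanding it, and ask in particular whether it has a critical
rate at all. The most basic instance of the problem is the following.

\begin{quote}
{\em Can shared entanglement increase the reliability function of
the BSC? In particular, can the first inequality
in~\eqref{eq:known} be strict?}
\end{quote}

To our knowledge, no improvement over the classical exponent was
known for any $p$ and any rate below capacity. We answer both
questions affirmatively.

\subsection{Outline of main results}

Section~\ref{sec:prelim} collects two standard facts about the
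discrimination of quantum states. In Section~\ref{sec:converse}
we prove a version of Plotkin's bound that holds for all assisted
codes. It contains the classical bound $E(R)\leq\dB/2$, and it
identifies the kind of shared state that is needed to exceed it.

The main results are in Section~\ref{sec:main}. Define
$p_0:=(2-\sqrt2)/4\approx0.1464$, so that $p\geq p_0$ is equivalent
to $Z^2\geq1/2$, and let
\begin{equation}
\gamma(p):=\max_{0\leq\eta\leq\pi/2}
\left\{\frac12\log\frac{Z}{1-\frac{t^2}{2}(1+\sin\eta)}
-\frac{\eta^2}{8Z^2}\right\}.
\label{eq:gamma}
\end{equation}
For all $p\in[p_0,1/2)$, Lemma~\ref{lem:gamma} shows that
$\gamma(p)>0$, and Theorem~\ref{thm:main} shows that
$$E_\EA(0^+)\;\geq\;\frac{\dB}{2}+\frac{\gamma(p)}{2}\;>\;E(0^+).$$
Consequently $E_\EA(R)>E(R)$ for all sufficiently small $R>0$.
Theorem~\ref{thm:fixed} gives a strict gain in the exponent for
each fixed number $M\geq3$ of messages. The key step in both
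proofs is the fidelity bound of Proposition~\ref{prop:key}.

In Section~\ref{sec:bms} we give a sufficient condition for the
same phenomenon on other binary-input symmetric channels.

We do not determine $E_\EA(0^+)$, and we obtain no gain for
$p$ close to zero. In particular, the question of~\cite{OTB} about
a critical rate remains open for the BSC.

\section{Preliminaries}
\label{sec:prelim}

We write $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$ for the
trace, Hilbert--Schmidt and operator norms. The {\em fidelity} of
two states is
$$F(\sigma,\sigma'):=\|\sqrt\sigma\sqrt{\sigma'}\|_1.$$
It is multiplicative under tensor products. By polar decomposition,
\begin{equation}
F(VV^*,V'V'^*)=\|V^*V'\|_1.
\label{eq:VV}
\end{equation}
The following bound is due to Barnum and Knill~\cite{BK}.

\begin{proposition}[Union bound for quantum states]
\label{prop:BK}
Any $M$ equiprobable states $\sigma_1,\ldots,\sigma_M$ can be
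discriminated with average error probability at most
$$\frac1M\sum_{m=1}^M\sum_{m'\neq m}F(\sigma_m,\sigma_{m'}).$$
\end{proposition}

We combine it with Gallager's expurgation argument~\cite{gallager},
which Holevo~\cite{holevo} applied to quantum states. The form we
need is proved in Appendix~\ref{app:expurgation}.

\begin{proposition}[Expurgation]
\label{prop:exp}
Let $\{\sigma_a\}$ be a finite family of states such that
$$F(\sigma_a,\sigma_{a'})\leq Ke^{-w(a,a')}
\quad\mbox{for all }a,a',$$
where $0\leq w\leq w_{\max}$. Let $\bar w$ be the mean of $w(a,a')$
for independent uniform $a,a'$. For all integers $L,M\geq1$ and all
real $s\geq1$, there are $M$ words $(a_1,\ldots,a_L)$ whose states
$\sigma_{a_1}\otimes\cdots\otimes\sigma_{a_L}$ can be discriminated
with average error probability at most
$$(4M)^sK^L\exp\Big\{-L\Big(\bar w-\frac{w_{\max}^2}{8s}\Big)\Big\}.$$
\end{proposition}

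\section{A Plotkin bound for assisted codes}
\label{sec:converse}

For a code with reduced state $\rho$, define
$$\Delta(\rho):=\log\frac{\|\rho\|_\infty}{\tr\rho^2}\geq0.$$
This is the difference between the R\'enyi entropies of $\rho$ of
orders $2$ and $\infty$. It is a version of the {\em entanglement
spread} of Hayden and Winter~\cite{HW}, and it vanishes for
classical codes and for maximally entangled states.

The proof below combines two known devices. One is the positive
coupling $\tr(\rho^m_x\rho^{m'}_{x'})$, of the kind used by Cubitt et
al.~\cite{CMRSSW} for zero-error codes. The other is a two-point
inequality in the style of Nussbaum and Szko\l a~\cite{NS}.

\begin{theorem}[Plotkin bound with spread]
\label{thm:converse}
For any $p\in(0,1/2)$, every assisted code with blocklength $n$
and $M\geq2$ messages satisfies
$$P_e\geq\frac{Z\,e^{-\Delta(\rho)}}{4\sqrt{2n+2}}
\exp\Big\{-n\dB\,\frac{M}{2(M-1)}\Big\}.$$
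\end{theorem}

\noindent
{\sc Proof.}
The overlap $\sum_y\min\{W^n(y|x),W^n(y|x')\}$ depends only on the
Hamming distance $j=d_H(x,x')$. Call it $\omega_j$. It is
nonincreasing in $j$, with $\omega_0=1$ and
$$\omega_{2i}\geq\binom{2i}{i}(p(1-p))^i\geq\frac{Z^{2i}}{2\sqrt i},
\qquad i\geq1.$$
Rounding $j$ up to an even number gives
\begin{equation}
\omega_j\geq\frac{Z^{j+1}}{\sqrt{2n+2}},\qquad0\leq j\leq n.
\label{eq:overlap}
\end{equation}

Fix $m\neq m'$ and put $T_y=D^y_m$. Then
$$P_e(m)+P_e(m')\geq\sum_{x,y}W^n(y|x)\tr\big((I-T_y)\rho^m_x\big)
+\sum_{x',y}W^n(y|x')\tr\big(T_y\rho^{m'}_{x'}\big).$$
Every operator $0\leq T\leq I$ satisfies
$T\geq T^2\geq T\rho T/\|\rho\|_\infty$. Applying this to $I-T_y$ and
to $T_y$, and expanding $\rho$ by~\eqref{eq:ns}, we get
\begin{align*}
\|\rho\|_\infty\tr\big((I-T_y)\rho^m_x\big)
&\geq\sum_{x'}\big\|(\rho^m_x)^{1/2}(I-T_y)(\rho^{m'}_{x'})^{1/2}\big\|_2^2,\\
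\|\rho\|_\infty\tr\big(T_y\rho^{m'}_{x'}\big)
&\geq\sum_{x}\big\|(\rho^m_x)^{1/2}\,T_y\,(\rho^{m'}_{x'})^{1/2}\big\|_2^2.
\end{align*}
Now replace both channel weights by their minimum, and use
$\|X\|_2^2+\|Y\|_2^2\geq\frac12\|X+Y\|_2^2$. The result is
\begin{equation}
P_e(m)+P_e(m')\geq\frac{e^{-\Delta(\rho)}}{2}
\sum_{x,x'}Q_{mm'}(x,x')\,\omega_{d_H(x,x')},
\label{eq:pair}
\end{equation}
where $Q_{mm'}(x,x'):=\tr(\rho^m_x\rho^{m'}_{x'})/\tr\rho^2$ is a
probability mass function, by~\eqref{eq:ns}.

Let $B^m_i:=\sum_x(-1)^{x_i}\rho^m_x$. Under $Q_{mm'}$, the
probability that $x_i\neq x'_i$ equals
$\frac12[1-\tr(B^m_iB^{m'}_i)/\tr\rho^2]$. Since
$\tr(\sum_mB^m_i)^2\geq0$ and $\tr(B^m_i)^2\leq\tr\rho^2$,
$$\sum_{m\neq m'}\tr(B^m_iB^{m'}_i)\geq-M\tr\rho^2.$$
Hence the expected Hamming distance, averaged over ordered pairs
$m\neq m'$, is at most $nM/(2(M-1))$. Averaging~\eqref{eq:pair}
over these pairs, and using~\eqref{eq:overlap} and Jensen's
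inequality, proves the theorem.
\qed

\begin{corollary}
\label{cor:classical}
For every $R>0$ we have $E(R)\leq\dB/2$. Moreover, any sequence of
assisted codes with $M\to\infty$ and exponent at least
$\dB/2+\delta$ has $\Delta(\rho)\geq\delta n-o(n)$.
\end{corollary}

\section{Assisted reliability of the BSC}
\label{sec:main}

\subsection{Phase codes}
\label{s:phase}

Fix an integer $b\geq1$ and a number $\kappa>0$. For
$u\in\{0,1\}^b$, let
$$S(u):=\sum_{i=1}^b(-1)^{u_i},\qquad
\mu(u):=\frac{2^{-b}}{N}\exp\Big\{\frac{\kappa S(u)^2}{2b}\Big\},$$
where $N$ makes $\mu$ a probability mass function. Since the
exponential factor is at least~1, we have $N\geq1$. The measure
$\mu$ is the Curie--Weiss distribution.

The following protocol uses the channel $b$ times to convey a
phase $\theta\in{\mathbb R}$.
\begin{enumerate}
\item The parties share the state $\sum_u\sqrt{\mu(u)}\,\ket u\ket u$.
\item The sender applies the unitary
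$\ket u\mapsto e^{i\theta S(u)/2}\ket u$, measures in the basis
$\{2^{-b/2}\sum_u(-1)^{u\cdot x}\ket u\}_x$, and transmits the
outcome $x$.
\item On receiving $y$, the receiver applies the unitary
$\ket u\mapsto(-1)^{u\cdot y}\ket u$.
\end{enumerate}
The outcome $x$ is uniform. If the noise vector is $\nu=x\oplus y$,
the receiver is left with the pure state
$$\sum_u\sqrt{\mu(u)}\,e^{i\theta S(u)/2}(-1)^{u\cdot\nu}\ket u.$$
Averaging over $\nu$ gives the state $\sigma_\theta=V_\theta V_\theta^*$,
where
\begin{equation}
V_\theta:=\sum_u\sqrt{\mu(u)}\,e^{i\theta S(u)/2}\ket u\bra{\chi_u},
\qquad
\ket{\chi_u}:=\bigotimes_{i=1}^b\ket{\chi_{u_i}},
\label{eq:V}
\end{equation}
and $\ket{\chi_v}:=\sqrt{1-p}\,\ket0+(-1)^v\sqrt p\,\ket1$ for
$v\in\{0,1\}$. These two unit vectors have inner product $t$. They
are the outputs of the pure-state channel dual to the
BSC~\cite{renes}.

A {\em phase code} assigns to each message a word
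$(\theta_1,\ldots,\theta_L)$. It runs the protocol on $L$ independent
copies of the shared state, and decodes by a joint measurement of
$\sigma_{\theta_1}\otimes\cdots\otimes\sigma_{\theta_L}$. This is an
assisted code with blocklength $bL$.

\subsection{The fidelity bound}

For real $\varphi$, let
$$D(\varphi):=1-t^2\sin^2(\varphi/2)\in[Z^2,1].$$
For the maximally entangled state, which corresponds to $\kappa=0$,
a phase difference $\theta$ gives fidelity $D(\theta)^{b/2}$. The
next result shows that, when $\kappa>0$, the angle $\theta$ may be
replaced by any other angle at a quadratic cost. The new angle can
be chosen separately for each pair of states, because it enters only
the analysis. The proof uses a complex form of the
Hubbard--Stratonovich identity~\cite{hubbard}.

\begin{proposition}[Phase shifting]
\label{prop:key}
Suppose $0<\kappa<Z^2$. For all real $\theta_1,\theta_2$ and
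$\varphi$, with $\theta=\theta_2-\theta_1$,
$$F(\sigma_{\theta_1},\sigma_{\theta_2})\leq
\Big(1-\frac{\kappa}{Z^2}\Big)^{-1/2}D(\varphi)^{b/2}
\exp\Big\{\frac{b(\varphi-\theta)^2}{8\kappa}\Big\}.$$
\end{proposition}

\noindent
{\sc Proof.}
By~\eqref{eq:VV} and~\eqref{eq:V},
\begin{equation}
F(\sigma_{\theta_1},\sigma_{\theta_2})
=\frac1N\Big\|\sum_u2^{-b}
\exp\Big\{\frac{\kappa S(u)^2}{2b}+\frac{i\theta S(u)}{2}\Big\}
\ket{\chi_u}\bra{\chi_u}\Big\|_1.
\label{eq:F}
\end{equation}
Put $\eta=\varphi-\theta$, and let $H$ be a Gaussian variable with
mean zero and variance $\kappa/b$. The identity
$\BBE[e^{zH}]=e^{\kappa z^2/(2b)}$ holds for all complex $z$.
Taking $z=S-ib\eta/(2\kappa)$, we obtain for every real $S$,
$$\exp\Big\{\frac{\kappa S^2}{2b}+\frac{i\theta S}{2}\Big\}
=e^{b\eta^2/(8\kappa)}\,
\BBE\Big[e^{-ib\eta H/(2\kappa)}\,e^{(H+i\varphi/2)S}\Big].$$
For complex $\zeta$ we have
$$\sum_u2^{-b}e^{\zeta S(u)}\ket{\chi_u}\bra{\chi_u}
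=X(\zeta)^{\otimes b},\qquad
X(\zeta):=\frac{e^{\zeta}}2\ket{\chi_0}\bra{\chi_0}
+\frac{e^{-\zeta}}2\ket{\chi_1}\bra{\chi_1}.$$
Substitute these two identities into~\eqref{eq:F}. The triangle
inequality and $N\geq1$ then give
\begin{equation}
F(\sigma_{\theta_1},\sigma_{\theta_2})\leq
e^{b\eta^2/(8\kappa)}\,\BBE\big[\|X(H+i\varphi/2)\|_1^b\big].
\label{eq:mixture}
\end{equation}

Every $2\times2$ matrix satisfies $\|X\|_1^2=\|X\|_2^2+2|\det X|$.
For $X=X(h+i\varphi/2)$ with $h$ real,
$$\|X\|_2^2=\tfrac12\cosh2h+\tfrac12t^2\cos\varphi,
\qquad\det X=\tfrac14(1-t^2),$$
and so
\begin{equation}
\|X(h+i\varphi/2)\|_1^2=D(\varphi)+\sinh^2h.
\label{eq:single}
\end{equation}
For $\lambda\geq1$, Bernoulli's inequality and
$\cosh h\leq e^{h^2/2}$ give
\begin{equation}
1+\lambda\sinh^2h\leq(\cosh h)^{2\lambda}\leq e^{\lambda h^2}.
\label{eq:bernoulli}
\end{equation}
Taking $\lambda=1/D(\varphi)$, the expectation
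in~\eqref{eq:mixture} is at most
$$D(\varphi)^{b/2}\,\BBE\big[e^{bH^2/(2D(\varphi))}\big]
=D(\varphi)^{b/2}\Big(1-\frac{\kappa}{D(\varphi)}\Big)^{-1/2}.$$
Since $\kappa<Z^2\leq D(\varphi)$, the proposition follows.
\qed

For a phase difference $\pi$, the choice $\varphi=\pi$ gives the
exponent $\dB$ of two complementary classical codewords. For a
phase difference $\pi/2$, the choice $\varphi=\pi/2+\eta$ with
$\kappa$ close to $Z^2$ gives an exponent close to
$\dB/2+\gamma(p)$, where $\gamma(p)$ is defined
in~\eqref{eq:gamma}. It remains to see when this exceeds $\dB/2$.

\begin{lemma}
\label{lem:gamma}
For $p\in[p_0,1/2)$ we have $0<\gamma(p)\leq\dB/2$.
\end{lemma}

\noindent
{\sc Proof.}
The denominator inside the logarithm in~\eqref{eq:gamma} is
$D(\pi/2+\eta)\geq Z^2$, which gives the upper bound.
For the lower bound, let $c=1-t^2/2$, and choose
$\eta\in(0,\pi/2)$ with $\sin\eta=t^2/(2c)$. Then
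$$Z^2=c^2-\frac{t^4}{4}=c^2\cos^2\eta,
\qquad D(\pi/2+\eta)=c-c\sin^2\eta=Z\cos\eta.$$
Since $-\log\cos\eta>\eta^2/2$ on $(0,\pi/2)$, and $Z^2\geq1/2$,
$$\gamma(p)\geq-\frac12\log\cos\eta-\frac{\eta^2}{8Z^2}
>\frac{\eta^2}{8}\Big(2-\frac1{Z^2}\Big)\geq0,$$
as claimed.
\qed

From now on in this section we use the four phases $a\pi/2$,
$a\in\{0,1,2,3\}$. Define a function $d$ on the integers modulo~4 by
$$d(0)=0,\qquad d(\pm1)=\frac{\dB}{2}+\gamma(p),\qquad d(2)=\dB.$$

\begin{corollary}[Four phases]
\label{cor:four}
Let $p\in[p_0,1/2)$ and $\kappa=Z^2b/(b+1)$. For all
$a,a'\in\{0,1,2,3\}$,
$$F(\sigma_{a\pi/2},\sigma_{a'\pi/2})
\leq2\sqrt{b+1}\;e^{-b\,d(a'-a)}.$$
\end{corollary}

\noindent
{\sc Proof.}
With this value of $\kappa$, the first factor in
Proposition~\ref{prop:key} is $\sqrt{b+1}$. Let
$\theta=(a'-a)\pi/2$. If $a'-a$ is even, take $\varphi=\theta$.
If it is odd, let $\eta$ attain the maximum in~\eqref{eq:gamma},
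and obtain $\varphi$ by moving $\theta$ a distance $\eta$ towards
the nearest odd multiple of $\pi$. Then
$D(\varphi)=D(\pi/2+\eta)$ and
$b\eta^2/(8\kappa)=(b+1)\eta^2/(8Z^2)$, so the fidelity is at most
$$\sqrt{b+1}\;e^{\eta^2/(8Z^2)}\,e^{-b\,d(1)}.$$
Finally, $e^{\eta^2/(8Z^2)}\leq e^{\pi^2/16}<2$.
\qed

\subsection{Positive rates}

\begin{theorem}[Entanglement increases the reliability of the BSC]
\label{thm:main}
Let $p\in[p_0,1/2)$. For all integers $b,M\geq1$, all blocklengths
$n$ divisible by $b$, and all real $s\geq1$,
\begin{equation}
\epsilon^*_\EA(n,M)\leq(4M)^s
\exp\left\{-n\left[\frac{\dB+\gamma(p)}{2}
-\frac{\log(2\sqrt{b+1})}{b}-\frac{b\,\dB^2}{8s}\right]\right\}.
\label{eq:main}
\end{equation}
Consequently, as $R\downarrow0$,
\begin{equation}
E_\EA(R)\geq\frac{\dB+\gamma(p)}{2}-O\big(R^{1/3}\log(1/R)\big),
\label{eq:rate}
\end{equation}
and there is an $R_1(p)>0$ such that
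$$E_\EA(R)>\frac{\dB}{2}\geq E(R)\qquad\mbox{for all }0<R<R_1(p).$$
\end{theorem}

\noindent
{\sc Proof.}
Apply Proposition~\ref{prop:exp} to the four states of
Corollary~\ref{cor:four}, with $L=n/b$, $K=2\sqrt{b+1}$ and
$w(a,a')=b\,d(a'-a)$. By Lemma~\ref{lem:gamma} we may take
$w_{\max}=b\,\dB$, and
$$\bar w=\frac b4\big[d(0)+2d(1)+d(2)\big]
=\frac b2\big[\dB+\gamma(p)\big].$$
The resulting phase code satisfies~\eqref{eq:main}.

For fixed $b$ and $s$, and a general blocklength, we leave fewer
than $b$ channel uses idle. This does not affect the exponent, so
$$E_\EA(R)\geq\frac{\dB+\gamma(p)}{2}
-\frac{\log(2\sqrt{b+1})}{b}-\frac{b\,\dB^2}{8s}-sR.$$
For $R<1$, the choices $b=\lceil R^{-1/3}\rceil$ and $s=R^{-2/3}$
give~\eqref{eq:rate}. The last assertion follows
from~\eqref{eq:rate}, Lemma~\ref{lem:gamma} and
Corollary~\ref{cor:classical}.
\qed

\noindent
{\bf Remarks.}
\begin{enumerate}
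\item {\em Size of the gain.}
The gain is small. At $p=1/4$, taking $\eta=0.22$
in~\eqref{eq:gamma} gives $\gamma(p)>0.0026$. Thus
$E_\EA(0^+)>0.0732$, whereas $E(0^+)\approx0.0719$. As
$p\uparrow1/2$ we have $\gamma(p)\sim t^4/16$, while
$\dB\sim t^2/2$. We have not optimized the weights $\mu$ or the
set of phases.

\item {\em The shared state.}
By Corollary~\ref{cor:classical}, maximally entangled states of any
dimension cannot give this gain. The codes above use one pair of
qubits per channel use, and the gain comes from the unequal Schmidt
coefficients. For comparable behaviour in Bell inequalities,
see~\cite{VW}.

\item {\em The threshold $p_0$.}
Two requirements compete. Proposition~\ref{prop:key} needs
$\kappa<Z^2$ in order to preserve the exponent $\dB$ of opposite
phases. The estimate in Lemma~\ref{lem:gamma} needs $\kappa$ to be
at least about $1/2$. The second threshold has a natural
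interpretation, which is not used in the proofs.
Theorem~\ref{thm:converse} weights the receiver's states by
$\rho^2$, and $\mu^2$ is proportional to the Curie--Weiss
distribution with parameter $2\kappa$. For $1/2<\kappa<1$, that
distribution concentrates on strings which are exponentially
unlikely under $\mu$. Plotkin's argument then constrains only a
negligible part of the shared state.
\end{enumerate}

\subsection{A fixed number of messages}

For a fixed number $M$ of messages, the optimal classical exponent
is~\cite{SGB}
$$E_M:=\dB\,\frac{\lfloor M^2/4\rfloor}{\binom M2}.$$
We need only that it is an upper bound. This follows
from~\eqref{eq:overlap}, because each coordinate separates at most
$\lfloor M^2/4\rfloor$ pairs of codewords. For $M=2$ we have
$E_2=\dB$, which already equals the non-signalling value. For every
larger $M$, entanglement helps.

\begin{theorem}[Fixed number of messages]
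\label{thm:fixed}
Let $p\in[p_0,1/2)$ and $M\geq3$. For every even integer $M_1$
with $0<M_1<M$,
$$\liminf_{n\to\infty}-\frac1n\log\epsilon^*_\EA(n,M)
\geq E_M+\gamma(p)\,\frac{M_1(M-M_1)}{\binom M2}>E_M.$$
\end{theorem}

\noindent
{\sc Proof.}
Let $M_2=M-M_1$. Form a vector $(a_1,\ldots,a_M)$ in which the
symbols $0$ and $2$ each occur $M_1/2$ times, and the symbols $1$
and $3$ occur $\lceil M_2/2\rceil$ and $\lfloor M_2/2\rfloor$ times.
Since $M_1$ is even,
\begin{align*}
\Sigma:=\sum_{m<m'}d(a_{m'}-a_m)
&=\dB\Big(\frac{M_1^2}{4}+\Big\lfloor\frac{M_2^2}{4}\Big\rfloor\Big)
+\Big(\frac{\dB}{2}+\gamma(p)\Big)M_1M_2\\
&=\dB\Big\lfloor\frac{M^2}{4}\Big\rfloor+\gamma(p)M_1M_2.
\end{align*}
Use $L=M!$ blocks of length $b=\lfloor n/L\rfloor$, indexed by the
permutations $\tau$ of the messages. In block $\tau$, message $m$
uses the phase $a_{\tau(m)}\pi/2$. By symmetry and
Corollary~\ref{cor:four}, the states of any two distinct messages
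have fidelity at most
$$(2\sqrt{b+1})^L\exp\Big\{-bL\,\Sigma\Big/\binom M2\Big\}.$$
Apply Proposition~\ref{prop:BK} and let $n\to\infty$.
\qed

\section{Other symmetric channels}
\label{sec:bms}

Consider now a finite mixture of BSCs. At each channel use, an
index $J$ is drawn independently and revealed to the receiver, and
the input passes through a BSC with crossover probability
$p_J\in(0,1/2]$. Every binary-input symmetric channel with a finite
output alphabet and positive transition probabilities is equivalent
to one of this form. Let $t_J=1-2p_J$ and $Z_J=\sqrt{1-t_J^2}$,
and define
$$\dB:=-\log\BBE[Z_J],\qquad g:=\BBE[t_J^2],\qquad
\ell:=\frac{\BBE[t_J^2/Z_J]}{\BBE[Z_J]}.$$
The zero-rate theorem of~\cite{SGB} again gives $E(0^+)=\dB/2$.
The following result is proved in Appendix~\ref{app:bms}.

\begin{theorem}[Symmetric channels]
\label{thm:bms}
If $g>0$ and
\begin{equation}
\frac1g-\frac1\ell<\frac{2}{1+\ell},
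\label{eq:condition}
\end{equation}
then $E_\EA(0^+)>E(0^+)$. In particular, $E_\EA(R)>E(R)$ for all
sufficiently small $R>0$.
\end{theorem}

For a single BSC, condition~\eqref{eq:condition} reduces to
$Z^2>1/2$. It is an open condition, so the gain persists under
small symmetric perturbations of such a channel. For a very noisy
family $t_J=\delta\xi_J$, as $\delta\downarrow0$ the right-hand
side of~\eqref{eq:condition} tends to $2$ and the left-hand side
tends to $\frac12(1+\BBE[\xi_J^4]/\BBE[\xi_J^2]^2)$. The condition
therefore holds for all small $\delta$ whenever
$\BBE[\xi_J^4]<3\,\BBE[\xi_J^2]^2$.

\begin{appendices}

\section{Proof of Proposition~\ref{prop:exp}}
\label{app:expurgation}

Draw $2M$ words independently and uniformly. Let $F_{mm'}$ be the
fidelity of the states of words $m$ and $m'$, and let
$T_m=\sum_{m'\neq m}F_{mm'}$. By multiplicativity of the fidelity
and Hoeffding's lemma, for $m\neq m'$,
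$$\BBE[F_{mm'}^{1/s}]\leq K^{L/s}\big(\BBE[e^{-w/s}]\big)^L
\leq G:=K^{L/s}\exp\Big\{-\frac{L\bar w}{s}
+\frac{Lw_{\max}^2}{8s^2}\Big\}.$$
Since $s\geq1$, we have $T_m^{1/s}\leq\sum_{m'\neq m}F_{mm'}^{1/s}$,
and so $\BBE[T_m^{1/s}]\leq2MG$. Hence there is a choice of words
for which the average of $T_m^{1/s}$ over $m$ is at most $2MG$.
For this choice, at least $M$ of the words satisfy
$T_m\leq(4MG)^s$. Keep $M$ such words. Deleting the others cannot
increase any $T_m$, and Proposition~\ref{prop:BK} gives the result.
\qed

\section{Proof of Theorem~\ref{thm:bms}}
\label{app:bms}

By~\eqref{eq:condition}, we can fix $\kappa$ with
$0<\kappa<1/(1+\ell)$ and $1/g-1/\ell<2\kappa$. Then $\kappa g<1$,
and the last inequality is equivalent to
\begin{equation}
\frac{g}{1-\kappa g}>\frac{\ell}{1+\kappa\ell}.
\label{eq:gainloss}
\end{equation}

Run the protocol of Section~\ref{s:phase}, with the receiver also
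recording the indices $J_1,\ldots,J_b$. The resulting states are
block diagonal in these indices, whose law does not depend on the
phase. Their fidelity is therefore the expectation of the
conditional fidelities. Given the indices, the derivation
of~\eqref{eq:mixture} and~\eqref{eq:single} applies with $t_{J_i}$
in place of $t$ in the $i$th tensor factor. Writing
$D_J(\varphi)=1-t_J^2\sin^2(\varphi/2)$, we obtain, for a phase
difference $\theta$ and any $\varphi$,
$$F\leq e^{b(\varphi-\theta)^2/(8\kappa)}\;
\BBE_H\Big[\Big(\BBE_J\sqrt{D_J(\varphi)+\sinh^2H}\Big)^b\Big].$$
Let $f(\varphi)=\BBE[D_J(\varphi)^{1/2}]$. By the Cauchy--Schwarz
inequality, for every $r\geq0$,
$$\big(\BBE\sqrt{D_J+r}\big)^2
\leq\BBE[D_J^{1/2}]\;\BBE\big[D_J^{1/2}+rD_J^{-1/2}\big]
\leq f(\varphi)^2\big(1+(1+\ell)r\big).$$
The second step uses $D_J\geq Z_J^2$ and
$\BBE[1/Z_J]/\BBE[Z_J]=1+\ell$. Applying~\eqref{eq:bernoulli} with
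$\lambda=1+\ell$, integrating over $H$, and optimizing over
$\varphi$ gives
$$F\leq\big(1-\kappa(1+\ell)\big)^{-1/2}e^{-b\,\Phi(\theta)},\qquad
\Phi(\theta):=\max_\varphi
\Big\{-\log f(\varphi)-\frac{(\varphi-\theta)^2}{8\kappa}\Big\}.$$
The function $\Phi$ is even and $2\pi$-periodic, it takes values
in $[0,\dB]$, and $\Phi(\pi)=\dB$.

As $\beta\to0$,
$$-\log f(\beta)=\frac{g\beta^2}{8}+O(\beta^4),\qquad
-\log f(\pi+\beta)=\dB-\frac{\ell\beta^2}{8}+O(\beta^4).$$
For small $\alpha>0$, take $\varphi=\alpha/(1-\kappa g)$ in the
definition of $\Phi(\alpha)$, and
$\varphi=\pi\pm\alpha/(1+\kappa\ell)$ in that of
$\Phi(\pi\pm\alpha)$. This gives
\begin{align*}
\Phi(\alpha)&\geq\frac{\alpha^2}{8}\,\frac{g}{1-\kappa g}-O(\alpha^4),\\
\Phi(\pi\pm\alpha)&\geq\dB-\frac{\alpha^2}{8}\,
\frac{\ell}{1+\kappa\ell}-O(\alpha^4).
\end{align*}
Now use the four phases $0,\alpha,\pi,\pi+\alpha$. The mean
$\bar\Phi$ of $\Phi$ over the difference of two independent uniform
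phases satisfies
$$\bar\Phi\geq\frac{\dB}{2}+\frac{\alpha^2}{32}
\Big[\frac{g}{1-\kappa g}-\frac{\ell}{1+\kappa\ell}\Big]-O(\alpha^4).$$
By~\eqref{eq:gainloss}, we can fix $\alpha$ so that
$\bar\Phi>\dB/2$. Proposition~\ref{prop:exp} then gives, for all
$b\geq1$ and $s\geq1$,
$$E_\EA(R)\geq\bar\Phi+\frac{\log(1-\kappa(1+\ell))}{2b}
-\frac{b\,\dB^2}{8s}-sR.$$
Letting $R\downarrow0$, then $s\to\infty$, and then $b\to\infty$,
we conclude that $E_\EA(0^+)\geq\bar\Phi>\dB/2$. Since $E(R)\leq E(0^+)$
for all $R>0$, the last assertion follows as well.
\qed

\end{appendices}

\end{document}
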